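\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The pathwise change of variable formula of order $p$\\
without a remainder estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the change of variable formula of Cont and Perkowski for continuous paths with finite $p$-th variation along a sequence of partitions. On each partition the formula holds exactly, once every atom of the discrete $p$-th variation is moved to a suitable time in its own cell. Such a move changes the distribution function by at most the contribution of one cell, and the theorem follows. There is no error term to estimate, and the $p$-th derivative need only be Riemann--Stieltjes integrable along the path.

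A variant of the argument gives the path-dependent and multidimensional formulas together, with no condition on the mesh.
\end{abstract}

\section*{Introduction}

F\"ollmer \cite{F} discovered that It\^o's formula holds for any single path whose squared increments, summed along a sequence of partitions, converge in a suitable sense. Cont and Perkowski \cite{CP} replaced squares by an arbitrary even power $p$. Their main result \cite[Theorem 1.5]{CP} says that if a continuous path $S$ has a $p$-th variation $[S]^p$ and $f\in C^p(\R)$, then
\begin{equation}\label{eq:ito}
 f(S(t))-f(S(0))=\int_0^t f'(S(s))\dd S(s)+\frac1{p!}\int_0^t f^{(p)}(S(s))\dd[S]^p(s),
\end{equation}
where the first integral is a limit of compensated Riemann sums. The formula has since been carried over to non-integer orders \cite{CJ} and to manifolds \cite{C1}.

The standard proof freezes $f^{(p)}$ at the left endpoint of each cell of the partition. It then needs two limit arguments: one to show that the error caused by freezing vanishes, and one to show that the frozen sums converge on $[0,t]$. This is the scheme of \cite{F,CP}, of the treatments of $p=2$ in \cite{DOS,N}, and of the recent work \cite{C1}.

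We remove the first of these arguments. The point at which Lagrange's remainder evaluates $f^{(p)}$ is visited by the path at some time in the cell. Instead of moving the evaluation point to the left endpoint, we move the mass of the cell to that time. This makes \eqref{eq:ito} exact on each partition. The elementary proof of the second limit does not depend on where in its cell a mass sits, so it alone finishes the argument.

The ingredients are classical. For $p=2$, Lagrange's remainder is used for instance by Vovk \cite[Section 6]{V}, and writing it at an intermediate time is a textbook device, which we recall from \cite{So}. Squeezing between step functions is the argument of the Helly--Bray theorem and of Weyl \cite{W}. It is applied to weighted sums of $p$-th powers in \cite[Section 3.4]{C2}; see also \cite[Lemma 5.5]{T}. An exact discrete formula in the space variable underlies the local time approach of \cite[Section 3]{CP}, which needs a further hypothesis on the path. What we have not found elsewhere is the use of the exact formula in the time variable to dispense with the remainder estimate.

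\paragraph{Outline}
Section \ref{sec:main} contains the complete proof of \eqref{eq:ito} (Theorem \ref{thm:main}) and compares it with the standard one. Section \ref{sec:ext}, which is not needed for that proof, treats functionals of vector-valued paths (Theorem \ref{thm:functional}).

\section{Real-valued paths with finite $p$-th variation}\label{sec:main}

\subsection{$p$-th variation and Stieltjes integrals}

Throughout, $p\ge2$ is an even integer and $\pi=(\pi_n)$ is a sequence of finite partitions of $[0,T]$. We write $0=t_0<t_1<\dots<t_N=T$ for the points of $\pi_n$, omitting the index $n$. Sums over $j$ run over the \emph{cells} $[t_j,t_{j+1}]$. The number $\osc(S,\pi_n)$ is the largest value of $|S(s)-S(r)|$ with $r,s$ in a common cell. The partitions need not be nested, and their mesh need not tend to zero.

\begin{definition}[{\cite[Definition 1.1]{CP}}]\label{def:Vp}
A path $S\in C([0,T],\R)$ belongs to $V_p(\pi)$ if $\osc(S,\pi_n)\to0$ and the measures
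\[
 \mu^n:=\sum_j|S(t_{j+1})-S(t_j)|^p\,\delta_{t_j}
\]
have an atomless weak limit $\mu$. Its $p$-th variation is $[S]^p(s):=\mu([0,s])$.
\end{definition}

We use the weak convergence only in the form
\begin{equation}\label{eq:cdf}
 \mu^n([0,s])\longrightarrow[S]^p(s),\qquad s\in[0,T].
\end{equation}
To obtain this, place $\1_{[0,s]}$ between two continuous ramps of width $\delta$. Their $\mu$-integrals differ by at most $\mu([s-\delta,s+\delta])$, which tends to $\mu(\{s\})=0$ as $\delta\downarrow0$.

We also recall Darboux's definition of the last integral in \eqref{eq:ito}. A \emph{step function} is a finite linear combination of the indicators $\1_{[0,s]}$. A function $g$ is \emph{Riemann--Stieltjes integrable} against $[S]^p$ if there are step functions $h_-\le g\le h_+$ whose integrals against $[S]^p$ are arbitrarily close; the integral of $g$ is the number they enclose. Every continuous $g$ is integrable: take its minima and maxima on the intervals of a fine grid.

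\subsection{Proof of the change of variable formula}

\begin{theorem}[Cont--Perkowski formula]\label{thm:main}
Let $S\in V_p(\pi)$ and $f\in C^p(\R,\R)$. For every $t\in[0,T]$ the compensated Riemann sums
\[
 I_n(t):=\sum_j\sum_{k=1}^{p-1}\frac{f^{(k)}(S(t_j))}{k!}\big(S(t_{j+1}\wedge t)-S(t_j\wedge t)\big)^k
\]
converge, and their limit $\int_0^tf'(S(s))\dd S(s)$ satisfies \eqref{eq:ito}.

The same is true if $f$ is only $p$ times differentiable and $f^{(p)}\circ S$ is Riemann--Stieltjes integrable against $[S]^p$.
\end{theorem}

\begin{proof}
Fix $t$ and put $g:=f^{(p)}\circ S$. Only cells with $t_j\le t$ contribute to $I_n(t)$; for these let $\Delta_j:=S(t_{j+1}\wedge t)-S(t_j)$.

\emph{An exact formula.} Expand $f(S(t_j)+\Delta_j)$ about $S(t_j)$ to order $p-1$. Lagrange's remainder is $f^{(p)}(\xi_j)\Delta_j^p/p!$, with $\xi_j$ between $S(t_j)$ and $S(t_{j+1}\wedge t)$. By the intermediate value theorem, $\xi_j=S(\tau_j)$ for some $\tau_j\in[t_j,t_{j+1}\wedge t]$. Summing over $j$ gives
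\begin{equation}\label{eq:exact}
 f(S(t))-f(S(0))=I_n(t)+\frac1{p!}\int g\dd\nu^n,
 \qquad \nu^n:=\sum_{t_j\le t}\Delta_j^p\,\delta_{\tau_j}.
\end{equation}
Since $p$ is even, $\nu^n$ is a positive measure on $[0,t]$.

\emph{The limit.} For $s\le t$, compare $\nu^n([0,s])$ with $\mu^n([0,s])$. A cell with $t_{j+1}\le s$ contributes equally to both, and a cell with $t_j>s$ contributes to neither. At most one cell is left, and both of its contributions lie in $[0,\osc(S,\pi_n)^p]$. Hence
\begin{equation}\label{eq:cell}
 \big|\nu^n([0,s])-\mu^n([0,s])\big|\le\osc(S,\pi_n)^p\longrightarrow0.
\end{equation}
By \eqref{eq:cdf} and linearity, $\int h\dd\nu^n\to\int_0^th\dd[S]^p$ for every step function $h$. So whenever $h_-\le g\le h_+$ with step functions $h_\pm$, positivity puts the lower and upper limits of $\int g\dd\nu^n$ between $\int_0^th_-\dd[S]^p$ and $\int_0^th_+\dd[S]^p$. By the definition of the integral, $\int g\dd\nu^n\to\int_0^tg\dd[S]^p$. Now \eqref{eq:exact} shows that $I_n(t)$ converges and that \eqref{eq:ito} holds.
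\end{proof}

\begin{remark}[Relation with the standard proof]
The proof in \cite{CP} is already short, so we state exactly what is saved. In the notation above, it rests on the two limits
\[
 \text{(i)}\ \ \sum_{t_j\le t}\big(f^{(p)}(\xi_j)-f^{(p)}(S(t_j))\big)\Delta_j^p\to0,
 \qquad
 \text{(ii)}\ \ \sum_{t_j\le t}g(t_j)\Delta_j^p\to\int_0^tg\dd[S]^p.
\]
For (i) one localizes $f$ and multiplies the modulus of continuity of $f^{(p)}$ by a bound on the total mass. Limit (ii) is taken as known in \cite{CP}. For $t<T$ it does need an argument, because the test function $g\1_{[0,t]}$ may jump and the last increment is cut short.

The second half of our proof, read with $\tau_j=t_j$, is word for word an elementary proof of (ii). Thus the whole theorem costs that proof and one use of the intermediate value theorem. Step (i) is gone, and continuity of $f^{(p)}$ serves only to ensure that the last integral in \eqref{eq:ito} exists. The sole estimate, \eqref{eq:cell}, holds for every choice of $\tau_j\in[t_j,t_{j+1}\wedge t]$ and uses no property of $f$.
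\end{remark}

The next example shows that the modulus of continuity of $f^{(p)}$ is not being used in disguise.

\begin{example}
Let $u(x)=\sin(1/x)$ and $u(0)=0$. This function is a derivative, since it differs from $(x^2\cos(1/x))'$ by a continuous function. So there is an $f$ with $f^{(p)}=u$ everywhere. Suppose that $S\in V_p(\pi)$ changes sign and that $\mu(\{S=0\})=0$. The modulus of continuity of $u$ on the range of $S$ is then identically $2$, and the usual bound for (i) gives nothing. However, $u\circ S$ is bounded, and it is continuous outside the compact set $\{S=0\}$, which can be covered by finitely many open intervals of arbitrarily small total $\mu$-mass. Hence $u\circ S$ is Riemann--Stieltjes integrable and Theorem \ref{thm:main} applies.
\end{example}

\section{Extension to functionals and to vector-valued paths}\label{sec:ext}

For functionals, or in dimension $d>1$, the Lagrange point lies near the path but need not lie on it. One can still leave the remainder whole and pass to the limit in it directly. In this way we recover \cite[Theorems 1.10 and 4.3]{CP} from a single statement.

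\subsection{Weighted sums for left-continuous functionals}

For $S\in C([0,T],\R^d)$, membership in $V_p(\pi)$ is defined as before, with the symmetric tensors $(S(t_{j+1})-S(t_j))^{\otimes p}$ as masses \cite[Definition 4.1]{CP}. Pairing with $v^{\otimes p}$, where $v\in\R^d$, shows that $v\cdot S$ then satisfies Definition \ref{def:Vp}, with $[v\cdot S]^p=\langle v^{\otimes p},[S]^p\rangle$.

For a c\`adl\`ag path $\omega\colon[0,T]\to\R^d$ let $\omega_t:=\omega(\cdot\wedge t)$, and let $\|\cdot\|$ be the supremum norm. All functionals are non-anticipative: $G(t,\omega)=G(t,\omega_t)$.

\begin{definition}[after \cite{CF,CP,D}]
Call a functional $G$ \emph{regular} if
\begin{enumerate}
\item[(a)] $G(t,\cdot)$ is continuous for each $t\in[0,T]$;
\item[(b)] for each $(t,\omega)$ with $0<t\le T$, we have $G(r,\eta)\to G(t,\omega)$ as $r\uparrow t$, $r<t$, and $\|\eta_r-\omega_t\|\to0$;
\item[(c)] $G$ is bounded on $\{t\le T',\ \|\omega_t\|\le K\}$ for all $T'<T$ and $K>0$.
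\end{enumerate}
Write $F\in\mathbb C^{1,p}_b$ if there are regular functionals $F,\mathcal DF,\nabla^1_\omega F,\dots,\nabla^p_\omega F$ with the following properties. The map $x\mapsto F(t,\omega_t+x\1_{[t,T]})$ is $C^p$ on $\R^d$, with $k$-th derivative $\nabla_\omega^kF(t,\omega)$ at $0$. For $t<T$, the map $h\mapsto F(t+h,\omega_t)$ has right derivative $\mathcal DF(t,\omega)$ at $0$.
\end{definition}

For $d=1$ this is the class of \cite[Definition 1.9]{CP}. Only right derivatives in $x$ are required there, but a continuous function with a continuous right derivative is $C^1$.

If $G$ is regular and $S$ is continuous, there are $M,\rho>0$ such that
\begin{equation}\label{eq:tube}
 |G(r,\eta)|\le M\qquad\text{whenever } r<T \text{ and } \|\eta_r-S_r\|\le\rho.
\end{equation}
Indeed, (b) at $(T,S)$ covers all $r$ close to $T$, and (c) covers the others. The function $s\mapsto G(s,S_s)$ is thus bounded, and it is left-continuous by (b). Its integrals below are Lebesgue--Stieltjes integrals. We fix $t\in(0,T]$ and keep the notation $\Delta_j=S(t_{j+1}\wedge t)-S(t_j)$.

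\begin{lemma}\label{lem:sums}
Let $S\in V_p(\pi)$, $v\in\R^d$ and $A:=[v\cdot S]^p$, and let $G$ be regular and real-valued. For each $n$ and each $t_j<t$, let $\eta^j$ be a c\`adl\`ag path with $\|\eta^j_{t_j}-S_{t_j}\|\le\osc(S,\pi_n)$. Then
\[
 \sum_{t_j<t}G(t_j,\eta^j)\,(v\cdot\Delta_j)^p\longrightarrow\int_0^tG(s,S_s)\dd A(s).
\]
\end{lemma}

\begin{proof}
Put $w_j:=(v\cdot\Delta_j)^p\ge0$ and $g(s):=G(s,S_s)$, and let $0\le a\le b\le t$. Apply \eqref{eq:cdf} and \eqref{eq:cell} to $v\cdot S$ with $\tau_j=t_j$. As $\max_jw_j\to0$, we get $\sum_{a\le t_j<b}w_j\to A(b)-A(a)$. Define
\[
 E(a,b):=\limsup_{n\to\infty}\Big|\sum_{a\le t_j<b}G(t_j,\eta^j)\,w_j-\int_a^bg\dd A\Big|.
\]
The triangle inequality and \eqref{eq:tube} give
\begin{equation}\label{eq:sub}
 E(a,t)\le E(a,b)+E(b,t),\qquad E(a,b)\le2M\big(A(b)-A(a)\big).
\end{equation}
Fix $\varepsilon>0$ and let $J$ be the set of $a\in[0,t]$ with $E(a,t)\le2\varepsilon(A(t)-A(a))$. It contains $t$. By \eqref{eq:sub} and the continuity of $A$, it also contains $b:=\inf J$.

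Suppose $b>0$. By (b) at $(b,S)$ there is an $a\in[0,b)$ such that, for large $n$, all the numbers $G(t_j,\eta^j)$ with $a\le t_j<b$ and $g(s)$ with $a\le s\le b$ are within $\varepsilon$ of $g(b)$. Then $E(a,b)\le2\varepsilon(A(b)-A(a))$, so $a\in J$ by \eqref{eq:sub}, a contradiction. Hence $0\in J$ for every $\varepsilon$, and $E(0,t)=0$.
\end{proof}

\subsection{The functional formula in dimension $d$}

For $t_j<t$ define step paths by
\[
 \omega^0:\equiv S(0),\qquad \omega^{j+1}:=\omega^j+\Delta_j\1_{[t_j,T]}.
\]
Thus $\omega^{j+1}$ equals $S(t_{i+1})$ on $[t_i,t_{i+1})$ for $i<j$, and $S(t_{j+1}\wedge t)$ on $[t_j,T]$.

\begin{theorem}[Functional formula]\label{thm:functional}
Let $S\in V_p(\pi)$ take values in $\R^d$ and let $F\in\mathbb C_b^{1,p}$. Then the sums
\[
 I^F_n(t):=\sum_{t_j<t}\sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^k_\omega F(t_j,\omega^j),\Delta_j^{\otimes k}\big\rangle
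\]
converge, and
\[
 F(t,S_t)-F(0,S_0)=\lim_{n\to\infty}I_n^F(t)+\int_0^t\mathcal DF(s,S_s)\dd s
 +\frac1{p!}\int_0^t\big\langle\nabla_\omega^pF(s,S_s),\dd[S]^p(s)\big\rangle.
\]
\end{theorem}

\begin{proof}
Let $m$ be the number of cells with $t_j<t$. Following \cite{CF,D}, we telescope through vertical and horizontal moves:
\begin{align*}
 F(t,\omega^m)-F(0,S_0)={}&\sum_{j<m}\big(F(t_j,\omega^{j+1})-F(t_j,\omega^j)\big)\\
 &+\sum_{j<m}\big(F(t_{j+1}\wedge t,\omega^{j+1})-F(t_j,\omega^{j+1})\big).
\end{align*}
For $r\in[t_j,t_{j+1}\wedge t]$ we have $\|\omega^{j+1}-S_r\|\le\osc(S,\pi_n)$. In particular, by (a), the left side tends to $F(t,S_t)-F(0,S_0)$.

The horizontal sum is treated as in \cite{CF}. On $[t_j,t_{j+1}\wedge t]$ the function $r\mapsto F(r,\omega^{j+1})$ is left-continuous by (b) and has right derivative $\mathcal DF(r,\omega^{j+1})$, so it is continuous. For large $n$, \eqref{eq:tube} bounds this derivative uniformly in $n$, $j$ and $r$. The function is therefore Lipschitz, and its increment is the integral of its right derivative. By (a) and bounded convergence, the horizontal sum tends to $\int_0^t\mathcal DF(r,S_r)\dd r$.

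For the vertical sum, apply Taylor's formula with Lagrange's remainder to $\theta\mapsto F(t_j,\omega^j+\theta\Delta_j\1_{[t_j,T]})$ on $[0,1]$. The sum equals
\begin{equation}\label{eq:vertical}
 I_n^F(t)+\frac1{p!}\sum_{j<m}\big\langle\nabla_\omega^pF(t_j,\eta^j),\Delta_j^{\otimes p}\big\rangle,
 \qquad\eta^j:=\omega^j+\theta_j\Delta_j\1_{[t_j,T]},
\end{equation}
for some $\theta_j\in[0,1]$, and $\|\eta^j-S_{t_j}\|\le\osc(S,\pi_n)$.

The tensors $v^{\otimes p}$ span the symmetric $p$-tensors, because a symmetric tensor orthogonal to all of them defines the zero polynomial. Choose a basis $(v_i^{\otimes p})$ and write $\nabla_\omega^pF=\sum_iG_i\,v_i^{\otimes p}$. The coordinates $G_i$ are regular. By Lemma \ref{lem:sums}, the sum over $j$ in \eqref{eq:vertical} is
\[
 \sum_i\sum_{j<m}G_i(t_j,\eta^j)(v_i\cdot\Delta_j)^p
 \longrightarrow\sum_i\int_0^tG_i(s,S_s)\dd[v_i\cdot S]^p(s)
 =\int_0^t\big\langle\nabla_\omega^pF(s,S_s),\dd[S]^p(s)\big\rangle.
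\]
Every term other than $I_n^F(t)$ has now been shown to converge, which proves the theorem.
\end{proof}

\begin{remark}[Relation with the statements in \cite{CP}]
Taking $F(t,\omega)=f(\omega(t))$ with $f\in C^p(\R^d,\R)$ gives \cite[Theorem 4.3]{CP}. Taking $d=1$ gives \cite[Theorem 1.10]{CP}, without its hypothesis that the mesh tends to zero. Indeed, for $0<t_j<t$ the path $\omega^j$ is the one denoted there by $S^n_{t_j-}$. For $j=0$ the convention of \cite{CP} gives the constant path $S(t_1)$ in place of $S(0)$. This affects only the contribution of the first cell, which tends to zero in either case by (c).
\end{remark}

\end{document}
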